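# The norm of a $U(n)$ $6j$ symbol is QMA-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $6j$ symbols of $U(n)$ are the blocks of the associativity isomorphism for tensor products of irreducible representations. For fixed $n$, Alekseev, Christandl and Fraser related the polynomial or exponential decay of their norms to the existence of tetrahedra of Hermitian matrices. We determine how hard it is to tell large norms from small ones when $n$ may vary. Given six Young diagrams with at most $k$ boxes, deciding whether the operator norm is at least $1-k^{-c}$ or at most $\exp(-k^c)$ is complete for QMA, the quantum analogue of NP. The same holds for the recoupling coefficients of the symmetric groups. The proof rests on a new asymptotic theorem: the recoupling of the rows to the columns of any array of representations is a limit of single $6j$ symbols. In particular, so is every trivalent $SU(2)$ spin network.

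## 1. Introduction

***The $6j$ symbols of $U(n)$.*** Let $V_\lambda$ be the irreducible representation of $U(n)$ with highest weight $\lambda$. For a representation $W$, write $P_\lambda$ for the projection onto its $V_\lambda$-isotypic component, and $\mathrm{hw}_\lambda(W)$ for its space of highest weight vectors of weight $\lambda$. Fix six Young diagrams with at most $n$ rows that satisfy the size conditions
$$|\gamma|=|\alpha|+|\beta|,\qquad |\phi|=|\beta|+|\delta|,\qquad |\epsilon|=|\alpha|+|\beta|+|\delta|=:k.$$
The space $\mathrm{hw}_\epsilon(V_\alpha\otimes V_\beta\otimes V_\delta)$ carries the projection $P^{12}_\gamma$ for the first two factors and the projection $P^{23}_\phi$ for the last two. The $6j$ symbol is the orthogonal projection from the range of the first to the range of the second. Thus
$$\left\|\begin{Bmatrix}\alpha&\beta&\gamma\\ \delta&\epsilon&\phi\end{Bmatrix}\right\|_\infty=\big\|P^{12}_\gamma P^{23}_\phi\big\|\in[0,1].$$
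We abbreviate this number to $\|6j\|$. By Schur–Weyl duality it does not depend on $n$, as long as the diagrams fit.

***Fixed rank.*** For $n=2$ the symbol is a scalar given by Racah's formula [1], and the Ponzano–Regge formula describes its asymptotics [2, 3]. In higher rank it is a map between multiplicity spaces, and the search for explicit formulas has concentrated on multiplicity-free families such as those in [4].

Alekseev, Christandl and Fraser [5], building on [6], work with the norm instead. These norms are the coefficients in their inequalities for the tetrahedral Horn problem. For fixed $n$ and $k\to\infty$ they also prove a dichotomy. Tetrahedral spectra are limits of rescaled sextuples whose norms are at least inverse polynomial, while the norms decay exponentially along every sequence approaching other spectra.

The dimensions of the multiplicity spaces are governed, uniformly in $n$, by the Littlewood–Richardson rule and by hives [7]. One would like a comparable rule for the associator between these spaces, or at least for its norm.

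***Our contributions.*** We show that already the norm is as hard as the ground state problem for a general quantum system.

**Theorem 1.** *There is a constant $c>0$ for which the following promise problem is QMA-complete under polynomial-time many-one reductions. Given six Young diagrams, written in unary, that satisfy the size conditions with $k^c\ge3$, decide whether*
$$\|6j\|\ \ge\ 1-k^{-c}\qquad\text{or}\qquad \|6j\|\ \le\ \exp(-k^c).$$

Hence, unless $\mathrm{QMA}=\mathrm{NP}$, no combinatorial objects of polynomial size, checkable in polynomial time, can certify that a $6j$ symbol is large. Unless $\mathrm{QMA}=\mathrm{BQP}$, not even a quantum computer can efficiently estimate the norm to a fixed additive error below $1/2$, or to within a factor $\exp(k^c/3)$. To our knowledge, no problem whose input is just a tuple of Young diagrams was previously known to be complete for QMA or BQP.

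Our second result is asymptotic. Take an $r\times s$ array $(\lambda_{ij})$ of dominant weights of $U(d)$, row labels $\rho_i$, column labels $\kappa_j$ and a total label $\beta$, with
$$|\rho_i|=\sum_j|\lambda_{ij}|,\qquad|\kappa_j|=\sum_i|\lambda_{ij}|,\qquad|\beta|=\sum_{i,j}|\lambda_{ij}|.$$
On $\mathrm{hw}_\beta\big(\bigotimes_{ij}V_{\lambda_{ij}}\big)$, let $P_{\rm row}$ be the product of the projections $P_{\rho_i}$, each acting on its own row. Define $P_{\rm col}$ likewise from the $\kappa_j$. We call $P_{\rm row}P_{\rm col}$ the *array symbol*. For $r=s=2$ it is the $9j$ symbol. Twisting by powers of the determinant, we may assume that all labels are Young diagrams.

Put $n=rsd$, and index the coordinates of $\mathbb Z^n$ by triples $(i,j,a)$ in lexicographic order. For an integer $g$, define vectors $x,y,\lambda,\rho,\kappa\in\mathbb Z^n$ by
$$x_{ija}=g^3(r-i),\qquad y_{ija}=g(s-j),\qquad \lambda_{ija}=(\lambda_{ij})_a,\qquad \rho_{i1a}=(\rho_i)_a,\qquad \kappa_{1ja}=(\kappa_j)_a,$$
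with the remaining entries of $\rho$ and $\kappa$ equal to zero. Write $\nu^+$ for the decreasing rearrangement of $\nu$. Singular values are listed in decreasing order and padded with zeros.

**Theorem 2.** *Let $D=|\beta|\ge1$ and $g\ge2nD$. The singular values of the $U(n)$ $6j$ symbol with labels*
$$(\alpha,\beta,\gamma,\delta,\epsilon,\phi)=\big(x,\ \beta,\ x+\rho,\ y^+,\ x+y+\lambda,\ (y+\kappa)^+\big)$$
*differ from the corresponding singular values of the array symbol by at most $14n^3D/\sqrt g$.*

For example, take $d=2$, and let the rows and columns be the vertices and edges of a simple trivalent graph with an admissible spin labelling. Place the spin $j_e$ at both ends of the edge $e$, and ask for singlets in every row and column. The norm of the array symbol is then the absolute value of the spin network, with unit vectors at the vertices, divided by $\prod_e\sqrt{2j_e+1}$. So every $3nj$ symbol is, up to sign and normalization, a limit of norms of $6j$ symbols of one unitary group.

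Theorem 1 also determines the complexity of the quantity that governs the tripartite quantum marginal problem in [6].

**Corollary 3.** *Theorem 1 holds, with a smaller constant $c$ and with $N$ in place of $k$, for the operator norms of the recoupling coefficients of the symmetric groups $S_N$.*

These complexity results need $n$ to grow. We do not prove a Ponzano–Regge formula in fixed higher rank, and our hard instances are not multiplicity-free.

***Methods.*** A representation with widely separated weights acts on a smaller one like a classical reference frame. We prove this with an error polynomial in the rank. Two frames, at different scales, break $U(n)$ into row blocks and column blocks, and Howe duality then gives Theorem 2.

We apply Theorem 2 to arrays whose rows impose Bose symmetry and whose columns forbid singlets. Their norms are controlled by a system of bilinear equations in bosonic annihilation operators, which we show can encode the history of any quantum computation. The encoding adds no constant to the energy, so accepting computations give norms very close to $1$. An exact tensor power construction then widens the gap.

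***Related works.*** Positivity of Kronecker and plethysm coefficients lies in QMA [8, 9, 10], and Kronecker positivity is NP-hard [11]. Our membership proof uses the method of [8]. Computation by recoupling was proposed by Marzuoli and Rasetti [12] and developed by Jordan [13], who asked whether his model is universal. Its amplitudes were later approximated classically [14]. Quantum algorithms for multiplicities [15] have likewise been matched classically in many cases [16]. The consistency problem for overlapping marginals is QMA-complete [17], but its input lists density matrices explicitly.

Theorem 2 is a higher-rank relative of the classical limit formulas for $6j$ symbols with some large spins [18], and the language of reference frames comes from [19]. The history state is Kitaev's [20], and Lemma 4 is a variant of the projection lemma of [21]. Childs, Gosset and Webb [22] encoded circuits in nearly frustration-free bosonic systems of a different kind. Rescaling Hadamard gates to clear square roots is a device from the study of gate sets for $\mathrm{QMA}_1$ [23]. Lemma 9 is an operator version of the simplest factorization of Littlewood–Richardson coefficients on a face of the Horn cone [24].

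***Organization of the paper.*** Section 2 collects background. Section 3 proves Theorem 2, and Section 4 proves Theorem 1. Appendix A deduces Corollary 3.

## 2. Background material

### 2.1. Representation theory

Let $V=\mathbb C^n$, with basis $e_p$ and matrix units $E_{pq}$. For any $\nu\in\mathbb Z^n$ put $V_\nu=V_{\nu^+}$ and $P_\nu=P_{\nu^+}$. We write $W[\nu]$ for a weight space of $W$.

A representation has *degree at most $D$* if it embeds in a direct sum of tensor products of at most $D$ factors $V$ or $V^*$. Then $\|E_{pq}\|\le D$ on it, and its weights satisfy $\sum_p|\nu_p|\le D$.

For $\Gamma\in\mathbb Z^n$, let $L_\Gamma\subset U(n)$ be the centralizer of $\mathrm{diag}(\Gamma)$. Let $\mathfrak n_\Gamma$ be the span of the $E_{pq}$ with $\Gamma_p>\Gamma_q$. Highest weights of $L_\Gamma$ refer to the usual order within each block, and a superscript $L$ marks the corresponding notions $P^L$ and $\mathrm{hw}^L$. We use two standard facts [25].

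**(F1)** Let $\Lambda$ be dominant for $L=L_\Gamma$, with $\Lambda_p\ge\Lambda_q$ whenever $\Gamma_p>\Gamma_q$. The $\mathfrak n_\Gamma$-invariants of $V_\Lambda$ are the sum of the weight spaces on which $\langle\cdot,\Gamma\rangle$ is maximal. They form the irreducible $L$-module of highest weight $\Lambda$. Hence $P_\Lambda=P^L_\Lambda$ on the $\mathfrak n_\Gamma$-invariants of any representation. If $\Gamma$ is dominant, the highest weight vectors for $U(n)$ are exactly the $\mathfrak n_\Gamma$-invariant highest weight vectors for $L$.

**(F2)** (Howe duality.) As a representation of $U(n)\times U(d)$, the Fock space $\mathrm{Sym}(\mathbb C^n\otimes\mathbb C^d)$ is $\bigoplus_\nu V_\nu\otimes V_\nu$, where $\nu$ runs over the Young diagrams with at most $\min(n,d)$ rows. In particular, the two groups have the same isotypic projections.

### 2.2. Quantum verification

A promise problem lies in QMA if a polynomial-size quantum circuit accepts some witness state with probability at least $2/3$ on yes-instances, and accepts every state with probability at most $1/3$ on no-instances.

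By universality of the Toffoli and Hadamard gates [26] and amplification [20], the verifier can be put in the following form. It uses only NOT, Toffoli and Hadamard gates, its ancillas start in $|0\rangle$, and on inputs of length $N$ the two thresholds are $1-2^{-N}$ and $1/2$.

**Lemma 4.** *Let $A\ge0$, let $\Pi$ be the projection onto $\ker A\neq0$, and suppose $A\ge a(1-\Pi)$ with $a>0$. Let $0\le B\le b$, and let $\ell$ be the least eigenvalue of the compression of $B$ to $\ker A$. Then*
$$\frac{\ell}{2+3b/a}\le\lambda_{\min}(A+B)\le \ell.$$

*Proof.* The upper bound is the variational principle. For a unit vector $\psi$ put $\psi'=(1-\Pi)\psi$. Then
$$\ell(1-\|\psi'\|^2)\le\|B^{1/2}(\psi-\psi')\|^2\le2\langle\psi,B\psi\rangle+2b\|\psi'\|^2.$$
Now use $\ell\le b$ and $\|\psi'\|^2\le\langle\psi,A\psi\rangle/a$. ∎

## 3. Array symbols as limits of $6j$ symbols

### 3.1. Large weights as reference frames

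**Lemma 5.** *Let $W$ have degree at most $D$, where $D\ge 1$. Let $\Gamma\in\mathbb Z^n$ be a weight whose distinct entries differ by at least $g\ge2D$, and put $L=L_\Gamma$. Let $v_\Gamma\in V_\Gamma$ be a unit vector of weight $\Gamma$. In $V_\Gamma\otimes W$, let $Q$ be the projection onto the $\mathfrak n_\Gamma$-invariants, and $Q_0$ the projection onto $v_\Gamma\otimes W$. Put $\theta=2nD/\sqrt g$. Then, for every $L$-dominant $\kappa$ with $\sum_p|\kappa_p|\le D$,*

1. $\|Q-Q_0\|\le\theta$;
2. $\|P_{\Gamma+\kappa}Q-Q_0(1\otimes P^L_\kappa)\|\le\theta$;
3. $\|P_{\Gamma+\kappa}Q_0-Q_0(1\otimes P^L_\kappa)\|\le2\theta$.

*Proof.* After permuting coordinates, $\Gamma$ is dominant. The operator
$$\mathcal N=\sum_{\Gamma_p>\Gamma_q}E_{pq}^\dagger E_{pq}$$
commutes with $L$, and its kernel is the space of $\mathfrak n_\Gamma$-invariants.

We first bound its spectral gap. Let $\Lambda$ be dominant, with $\Lambda_p-\Lambda_q\ge h$ whenever $\Gamma_p>\Gamma_q$. We claim that the nonzero eigenvalues of $\mathcal N$ on $V_\Lambda$ are at least $h/2$.

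Take an $L$-highest weight vector of weight $\nu$ that is not $\mathfrak n_\Gamma$-invariant. Let $\varrho$ be half the sum of the positive roots. Evaluating the quadratic Casimir operator shows that $2\mathcal N$ acts on this vector by
$$\|\Lambda+\varrho\|^2-\|\nu+\varrho\|^2=\langle\Lambda-\nu^+,\Lambda+\nu^++2\varrho\rangle+2\langle\nu^+-\nu,\varrho\rangle .$$
Both terms on the right are nonnegative. By (F1), at some boundary between blocks the partial sum of $\nu$ is smaller than that of $\Lambda$. There are two cases.

- Suppose the partial sum of $\nu^+$ is smaller than that of $\Lambda$ at some boundary. Then $\Lambda-\nu^+$ contains the simple root at that boundary, and the first term is at least $h$.
- Otherwise $\Lambda$ majorizes $\nu^+$ within each block, so entries of $\nu^+$ in different blocks differ by at least $h$. The deficient partial sum of $\nu$ therefore falls short of that of $\nu^+$ by at least $h$. Since $\langle\nu^+-\nu,\varrho\rangle$ is the sum of all the partial sums of $\nu^+-\nu$, the second term is at least $2h$.

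This proves the claim.

Every highest weight in $V_\Gamma\otimes W$ is $\Gamma$ plus a weight of $W$. So the claim applies to this representation with $h=g-D\ge g/2$. A unit vector $\xi\in v_\Gamma\otimes W$ satisfies $E_{pq}\xi=(1\otimes E_{pq})\xi$ for $\Gamma_p>\Gamma_q$. Hence $\langle\xi,\mathcal N\xi\rangle\le n^2D^2/2$, and $\|(1-Q)\xi\|\le\theta$.

Conversely, an invariant unit vector $\xi$ satisfies $(E_{pq}\otimes1)\xi=-(1\otimes E_{pq})\xi$. Hence $\langle\xi,(\mathcal N\otimes1)\xi\rangle\le n^2D^2/2$. The kernel of $\mathcal N$ on $V_\Gamma$ is $\mathbb Cv_\Gamma$, so the claim with $\Lambda=\Gamma$ gives $\|(1-Q_0)\xi\|\le\theta$.

Since $\|Q-Q_0\|=\max\{\|(1-Q)Q_0\|,\|(1-Q_0)Q\|\}$, this proves (1).

By (F1) we have $P_{\Gamma+\kappa}Q=P^L_{\Gamma+\kappa}Q$. Also $P^L_{\Gamma+\kappa}Q_0=Q_0(1\otimes P^L_\kappa)$, because $L$ acts on $v_\Gamma$ by a character. So (2) and (3) follow from (1). ∎

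### 3.2. Proof of Theorem 2

The bound $g\ge 2nD$ makes all six labels dominant, and they satisfy the size conditions. The group $L_x=U(sd)^r$ has one factor for each row. The group $L_y\cong U(rd)^s$ has one factor for each column. Their intersection $L_0=U(d)^{rs}$ has one factor for each cell.

*Howe duality.* The Fock space $\mathrm{Sym}(\mathbb C^n\otimes\mathbb C^d)$ is a tensor product over the cells. Consider its vectors that are highest of weight $\lambda$ for $L_0$ and highest of weight $\beta$ for the second factor $U(d)$.

By (F2) for each cell, they form a copy of $\mathrm{hw}_\beta(\bigotimes V_{\lambda_{ij}})$. By (F2) for the whole space, they form a copy of
$$\mathcal K=\mathrm{hw}^{L_0}_\lambda(V_\beta),$$
where $V_\beta$ is now the representation of $U(n)$. By (F2) for each row and column, this isometry carries $P_{\rm row}$ to $P^{L_x}_\rho$ and $P_{\rm col}$ to $P^{L_y}_\kappa$. We therefore regard the array symbol as an operator on $\mathcal K$.

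Define an isometry
$$J:\mathcal K\to V_\alpha\otimes V_\beta\otimes V_\delta,\qquad Jw=v_x\otimes w\otimes v_y .$$
Let $U=P_\phi(V_\beta\otimes V_\delta)$, and let $\Pi$ be the projection onto $\mathrm{hw}_\epsilon(V_\alpha\otimes U)$. The $6j$ symbol has the same singular values as $P^{12}_\gamma\Pi$.

*The first frame.* The representation $U$ has degree at most $2n^2g$. Apply Lemma 5 with $\Gamma=x$ and $W=U$. The gap is $g^3$, so the error is $\theta_1=4n^3/\sqrt g$.

By (F1), $\Pi=QZ$, where $Z$ projects onto the $L_x$-highest weight vectors of weight $\epsilon$. The operator $Z$ commutes with $Q$ and $Q_0$, since these are $L_x$-equivariant. So $\Pi$ is within $\theta_1$ of $Q_0Z$, which is the projection onto
$$v_x\otimes\mathcal U,\qquad\mathcal U=\mathrm{hw}^{L_x}_{y+\lambda}(U).$$

*The second frame.* The size conditions on the columns give $\langle y+\lambda,y\rangle=\langle y+\kappa,y\rangle$. By (F1), every vector in $U[y+\lambda]$ is therefore $\mathfrak n_y$-invariant. Each positive root vector of $L_x$ belongs either to $L_0$ or to $\mathfrak n_y$. Hence $\mathcal U$ consists exactly of the $\mathfrak n_y$-invariant vectors of $U$ that are $L_0$-highest of weight $y+\lambda$.

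Apply Lemma 5 with $\Gamma=y$ and $W=V_\beta$. The error is $\theta_2=2nD/\sqrt g$. The projection onto $\mathcal U$ is $P_\phi QZ_0$, where $Z_0$ projects onto the $L_0$-highest weight vectors of weight $y+\lambda$. By part (2), this is within $\theta_2$ of the projection onto $(P_{\rm col}\mathcal K)\otimes v_y$. Combining the two frames,
$$\|\Pi-JP_{\rm col}J^\dagger\|\le\theta_1+\theta_2 .$$

Finally, part (3) with $\Gamma=x$ and $W=V_\beta$ gives $\|P^{12}_\gamma J-JP_{\rm row}\|\le2\theta_1$. Therefore
$$\|P^{12}_\gamma\Pi-JP_{\rm row}P_{\rm col}J^\dagger\|\le3\theta_1+\theta_2\le14n^3D/\sqrt g .$$
Singular values are $1$-Lipschitz in the operator norm, so the theorem follows. ∎

## 4. The complexity of the norm

### 4.1. Membership in QMA

Take $n=k$. The witness is a state in $(\mathbb C^n)^{\otimes k}$, whose factors are split into three groups of sizes $|\alpha|$, $|\beta|$ and $|\delta|$.

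By Schur–Weyl duality, the $U(n)$-isotypic projections on any set of factors are those of the symmetric group permuting these factors. Generalized phase estimation [27], using Beals' Fourier transform [28], performs this projective measurement in polynomial time, to any inverse polynomial accuracy (see also [8]).

The verifier measures each of the three groups, then the first two together, then all three together, and finally the last two together. It accepts on the outcomes $\alpha,\beta,\delta,\gamma,\epsilon,\phi$. The first three outcomes select a direct sum of copies of $V_\alpha\otimes V_\beta\otimes V_\delta$. So the maximal acceptance probability is $\|6j\|^2$. This is at least $4/9$ or at most $e^{-6}$, and the problem lies in QMA.

For hardness we pass from circuits to *bilinear systems*, then to *contraction systems*, and then to $6j$ symbols. We begin with the last step.

### 4.2. Contraction systems

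Let $V=\mathbb C^d$ with $d\ge2$, and call the indices $c\in\{1,\dots,d\}$ *colors*. A *contraction system* consists of:

- *vector registers* $s$, with spaces $\mathrm{Sym}^{k_s}V$, and *covector registers* $t$, with spaces $\mathrm{Sym}^{k_t}V^*$;
- a set of *allowed* colors for each register, the others being *forbidden*;
- a set of *pairs* $(s,t)$, each joining a vector register to a covector register;
- a weight $\mu$ of the tensor product $\mathcal S$ of all the registers.

We require that some register has a forbidden color. We also require that the degree of each register is at least $d$ plus the number of pairs containing it. The *size* $M$ of the system is $d$ plus the sum of the degrees.

Let $a_{u,c}$ be the bosonic annihilation operator for color $c$ in register $u$. Put
$$A_{st}=\sum_c a_{s,c}\,a_{t,c},\qquad H=\sum_{\text{pairs }(s,t)}A_{st}^\dagger A_{st}+\sum_{u}\ \sum_{c\text{ forbidden in }u}a_{u,c}^\dagger a_{u,c}.$$
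The operator $H$ has at most $M$ terms, each of which preserves weights. The *energy* $e$ of the system is the least eigenvalue of $H$ on $\mathcal S[\mu]$.

**Proposition 6.** *From a contraction system and a rational number $0<\eta<1$ one can compute, in time polynomial in $M$ and $1/\eta$, six Young diagrams in unary with*
$$1-e-\eta\ \le\ \|6j\|\ \le\ 1-\frac{e}{2M^4}+\eta .$$

*Proof.* We build an array for $U(d)$. Cells not mentioned below are trivial.

- Each register gives a row with $k_s$ cells $V$, or $k_t$ cells $V^*$. The row is labelled by the symmetric power.
- Each forbidden color $c$ of a register gives an additional *pin row*. It has one cell, of the type dual to that register.
- Each pair $(s,t)$ gives a column containing one cell from each of its two rows. Each pin row gives a column containing its cell and one cell from its register. We use distinct cells for distinct columns, which the degree condition permits. All these columns are labelled by the adjoint representation, the complement of the singlet in $V\otimes V^*$.
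- Each unused cell gets a column of its own, labelled by the representation in that cell.

Let $W$ be the tensor product of these cells. It has degree at most $2M$. Let $p$ be the number of pin rows. Let $\mu'$ be $\mu$ plus the sum of their weights $\pm e_c$, where the sign is $+$ for $V$ and $-$ for $V^*$.

We now add a frame. Put $\Gamma=g(d-1,\dots,1,0)$ with $g\ge 4M$. Add one column containing $V_\Gamma$ in every pin row, and label it $p\Gamma$. Label each pin row by $\Gamma\pm e_c$, and take the total label $\beta=p\Gamma+\mu'$.

On $W[\mu']$ define two projections. The first, $P'_{\rm col}$, is the product of the adjoint projections. The second, $P'_{\rm row}$, symmetrizes each register and projects each pin cell onto its color $c$.

The range of $P_{\rm col}$ is $\mathrm{hw}_\beta(V_{p\Gamma}\otimes W')$, where $W'\subset W$ is the range of the adjoint projections. Here $V_{p\Gamma}\subset V_\Gamma^{\otimes p}$ has highest weight vector $v_\Gamma^{\otimes p}$. Apply Lemma 5, in which $L$ is now the torus, and put $\theta=4dM/\sqrt g$.

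By part (1), the projection onto the range of $P_{\rm col}$ is within $\theta$ of the projection onto $v_\Gamma^{\otimes p}\otimes W'[\mu']$. By part (3), on $v_\Gamma^{\otimes p}\otimes W$ each pin row projection is within $2\theta$ of the projection of its cell onto the color $c$. Hence
$$\big|\,\|P_{\rm row}P_{\rm col}\|-\|P'_{\rm row}P'_{\rm col}\|\,\big|\le(2p+1)\theta.\tag{1}$$

The range of $P'_{\rm row}$ is a copy of $\mathcal S[\mu]$. So $1-\|P'_{\rm row}P'_{\rm col}\|^2$ is the least eigenvalue of the compression of $1-P'_{\rm col}$ to $\mathcal S[\mu]$. Let $\pi_1,\pi_2,\dots$ be the singlet projections of the adjoint columns. They commute, and there are at most $M$ of them. Therefore
$$\frac1M\sum_i\pi_i\le1-P'_{\rm col}\le\sum_i\pi_i .$$

On a symmetric tensor of degree $k_u$, contracting one factor with the color $c$ is the operator $a_{u,c}/\sqrt{k_u}$. So the singlet projection of a pair compresses to $A_{st}^\dagger A_{st}/(dk_sk_t)$, and that of a pin compresses to $a_{u,c}^\dagger a_{u,c}/(dk_u)$. These denominators lie between $1$ and $M^3$. Thus
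$$e/M^4\le1-\|P'_{\rm row}P'_{\rm col}\|^2\le e,$$
and so $1-e\le\|P'_{\rm row}P'_{\rm col}\|\le 1-e/(2M^4)$.

Choose $g$ polynomially large, so that the error in (1) is at most $\eta/2$. Replace each cell $V^*$ by $V^*\otimes\det$, and twist the labels accordingly. They become Young diagrams of polynomial size. Theorem 2, applied with error $\eta/2$, gives the required sextuple. ∎

The proof also shows that $\|A_{st}\|^2\le dk_sk_t\le M^3$.

### 4.3. From circuits to bilinear systems

A *bilinear system* consists of a finite set $\Omega$, a number $m\ge1$ of qubits, and a list of *relations*
$$B=\sum_i\sigma_i\,\langle\omega_i|\otimes\langle j_i|_q\ :\ \mathbb C^\Omega\otimes(\mathbb C^2)^{\otimes m}\to(\mathbb C^2)^{\otimes(m-1)} .$$
Each relation involves a single qubit $q$ and has at most three terms. The $\omega_i\in\Omega$ are distinct, $j_i\in\{0,1\}$ and $\sigma_i=\pm1$. The energy of the system is $e_0=\lambda_{\min}\big(\sum_BB^\dagger B\big)$.

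**Lemma 7.** *From a verifier as in Section 2.2 one can compute, in polynomial time, a bilinear system with $e_0\le2^{1-N}$ on yes-instances and $e_0\ge1/(256|\Omega|^2)$ on no-instances.*

*Proof.* Add two *carrier* qubits, in an arbitrary initial state, to the $m$ qubits of the verifier. Swap qubits into the carrier before each gate and back out after it. At the end, swap the output into the first carrier qubit.

We obtain gates $U_1,\dots,U_T$. Each one either permutes the basis states of the carrier and one other qubit, or is a Hadamard gate on a carrier qubit.

Let $\Omega=\{0,\dots,T\}\times\{0,1\}^2$ record the time and the carrier. Write a vector as $\psi=(\psi_0,\dots,\psi_T)$. We impose the vanishing of the following expressions:

- $\psi_\tau-U_\tau\psi_{\tau-1}$, for a permutation gate;
- $\psi_\tau-\sqrt2\,U_\tau\psi_{\tau-1}$, for the first, third, … Hadamard gate;
- $\psi_{\tau-1}-\sqrt2\,U_\tau\psi_\tau$, for the second, fourth, … Hadamard gate;
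- $\langle1|_q\psi_0$, for each ancilla $q$;
- the rejecting part $\Pi_{\rm rej}\psi_T$.

Take components in the carrier and in the qubit involved, using qubit $1$ if none is involved. These components are relations of the required form.

Write $\psi_\tau=c_\tau\varphi_\tau$, where $c_\tau=\sqrt2$ after an odd number of Hadamard gates and $c_\tau=1$ otherwise. Then $\|\varphi\|^2\le\|\psi\|^2\le2\|\varphi\|^2$. Moreover $\sum_B\|B\psi\|^2$ lies between $E$ and $2E$, where
$$E=\sum_\tau\|\varphi_\tau-U_\tau\varphi_{\tau-1}\|^2+\sum_{\text{ancillas }q}\|\langle1|_q\varphi_0\|^2+\|\Pi_{\rm rej}\varphi_T\|^2 .$$
On a yes-instance, the history of a good unit witness has $E\le2^{-N}$ and $\|\varphi\|\ge1$. This gives the first bound.

On a no-instance, take $\|\varphi\|=1$. For all $\tau$ we have $\|\varphi_\tau-U_\tau\cdots U_1\varphi_0\|\le\sqrt{TE}$. Let $\varphi'$ be the part of $\varphi_0$ in which all ancillas are zero, so that $\|\varphi_0-\varphi'\|\le\sqrt E$. Soundness gives
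$$\tfrac12\|\varphi'\|\le\|\Pi_{\rm rej}U_T\cdots U_1\varphi'\|\le3\sqrt{TE}.$$
Hence $\|\varphi_\tau\|\le8\sqrt{TE}$ for every $\tau$, and so $1\le64T(T+1)E$. It follows that $e_0\ge1/(256T^2)$, and $T\le|\Omega|$. ∎

### 4.4. From bilinear systems to contraction systems

**Proposition 8.** *From a bilinear system of energy $e_0$ one can compute, in polynomial time, a contraction system of size $M\ge|\Omega|$ whose energy satisfies*
$$\frac{e_0}{110M^8}\le e\le2Me_0 .$$

*Proof.* Each qubit will be a single excitation spread over many registers. A large reservoir lets the excitation change color without leaving a record.

*The registers.* Put $\Omega^*=\Omega\sqcup\{*_+,*_-\}$. The set of colors is $\Omega^*\sqcup\{o_0,o_1,\dots,o_m\}$. The vector registers are:

- the *clock*, with allowed colors $\Omega\cup\{o_0\}$;
- the *reservoir*, with allowed colors $\Omega^*$;
- a *hub* $h=(q,j,\sigma,c)$ for every qubit $q$, bit $j$, sign $\sigma$ and color $c\in\Omega\cup\{*_\sigma\}$. Its allowed colors are $o_q$ and $c(h):=c$.

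Each covector register $t$ comes with a set of hubs that belong to one qubit $q$ and have distinct colors. We write $h\in t$ for these hubs. The register $t$ is paired with each of them, and its allowed colors are $o_q$ and the $c(h)$ with $h\in t$. There are three kinds:

- for each hub $(q,j,\sigma,c)$, a *link* with the hubs $(q,j,\sigma,c)$ and $(q,j,-\sigma,*_{-\sigma})$, also paired with the reservoir;
- for each relation $B$, a *test* with the hubs $(q,j_i,\sigma_i,\omega_i)$, also paired with the clock;
- for each relation $B$, an *idle register* with the hubs $(q,1-j_i,\sigma_i,\omega_i)$ and no further pair.

Let $K$ be $m(m+1)+d+3$ plus the number of covector registers. The reservoir has degree $K|\Omega^*|+m-1$. Every other register has degree $K$.

Consider the reference configuration in which the clock has $K$ particles of color $o_0$, each hub has $K$ of color $c(h)$, each covector register has $K$ of its color $o_q$, and the reservoir has $K$ of every color in $\Omega^*$. Let $\mu_0$ be its weight, and put
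$$\mu=\mu_0-e_{o_0}+\sum_{q=1}^me_{o_q}.$$

*The allowed states.* We list the occupation number states of weight $\mu$ that use only allowed colors.

The $o_0$-coordinate of $\mu$ forces exactly one clock particle to have a color $\omega\in\Omega$. For each $q\ge1$, the $o_q$-coordinate forces exactly one of two things. Either one particle of a hub $h$ has color $o_q$, or one particle of a covector register $t$ has a color $c(h)$ with $h\in t$.

Denote these excitations by $h$ and $(t,h)$, and give both the color $c(h)$. Let $\mathcal P_q$ be the set of excitations of qubit $q$. The remaining coordinates of $\mu$ determine the reservoir. It has $K+z_c$ particles of color $c$, where
$$z=\sum_qe_{c(p_q)}-e_\omega .$$
So the allowed subspace has an orthonormal basis $|\omega,p_1,\dots,p_m\rangle$, with $\omega\in\Omega$ and $p_q\in\mathcal P_q$. Let $e'$ be the least eigenvalue of the compression of $H$ to this subspace.

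Apply Lemma 4 to the two sums in $H$, with $a=1$ and $b=M^4$. It gives
$$e'/(5M^4)\le e\le e'.\tag{2}$$

*The contractions.* Put
$$w(z)=\prod_{c\in\Omega^*}\left(\frac{K^{z_c}K!}{(K+z_c)!}\right)^{1/2}.$$
Suppose that $z_c\ge-1$ for all $c$ and that the positive entries of $z$ sum to at most $m$. Then $1\ge w(z)^2\ge e^{-m(m+1)/2K}\ge\frac12$. We also have the identity
$$\sqrt{K+z_c}\;w(z)=\sqrt K\,w(z-e_c).\tag{3}$$

Write an allowed state as $\psi=\sum w(z)\,f(\omega,p)\,|\omega,p\rangle$, with $f\in\mathbb C^\Omega\otimes\bigotimes_q\mathbb C^{\mathcal P_q}$. Then $\frac12\|f\|^2\le\|\psi\|^2\le\|f\|^2$. In $A_{st}\psi$, only colors allowed in both registers contribute. There are three kinds of pairs.

- *A hub $h$ and a register $t\ni h$.* The color $c(h)$ removes the excitation $(t,h)$, and the color $o_q$ removes the excitation $h$. Both do so with amplitude $\sqrt K$. They have the same $z$ and produce the same basis state. Put $A'=\langle h|_q+\langle t,h|_q$.
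- *The reservoir and a link $t$.* For $h\in t$, the color $c(h)$ removes $(t,h)$ with amplitude $\sqrt{K+z_{c(h)}}$. The resulting basis state and the vector $z-e_{c(h)}$ do not depend on $h$. By (3), both terms acquire the factor $\sqrt K\,w(z-e_{c(h)})$. Put $A'=\sum_{h\in t}\langle t,h|_q$.
- *The clock and a test $t$.* For $h\in t$, the color $c(h)$ removes $(t,h)$ together with the clock excitation $\omega=c(h)$, with amplitude $1$. The resulting basis state and $z$ do not depend on $h$. Put $A'=\sum_{h\in t}\langle c(h)|\otimes\langle t,h|_q$.

In each case, different values of the untouched labels produce orthogonal states. Hence
$$\tfrac12\|A'f\|^2\le\|A_{st}\psi\|^2\le K\|A'f\|^2 .$$
Let $e''$ be the least eigenvalue of $\sum A'^\dagger A'$, summed over all pairs. Then
$$e''/2\le e'\le2Ke''.\tag{4}$$

*Recovering the qubits.* The first two kinds of pairs contribute $\sum_q\mathcal L_q$, where $\mathcal L_q$ acts on $\mathbb C^{\mathcal P_q}$. Its quadratic form is $\sum|f(p)+f(p')|^2$, summed over the edges of a graph on $\mathcal P_q$. The edges join $h$ to $(t,h)$, and join $(t,h)$ to $(t,h')$ when $t$ is a link with hubs $h,h'$.

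Give the hub $h=(q,j,\sigma,c)$ the sign $\sigma$, and give $(t,h)$ the sign $-\sigma$. Every edge joins opposite signs. So these signs conjugate $\mathcal L_q$ to the Laplacian of the graph.

The links connect all hubs with the same $j$, and no edge changes $j$. The graph therefore has two components, one for each value of $j$. They have the same size $n_q\le M$, since flipping $j$ exchanges tests with idle registers. Thus $\ker \mathcal L_q$ is the range of the isometry
$$\iota_q:\mathbb C^2\to\mathbb C^{\mathcal P_q},\qquad\iota_q|j\rangle=n_q^{-1/2}\sum_{p\in\text{component }j}\mathrm{sign}(p)\,|p\rangle .$$
The nonzero eigenvalues of the Laplacian of a connected graph on at most $M$ vertices are at least $M^{-2}$. The $\mathcal L_q$ commute, so $\sum_q\mathcal L_q$ has gap at least $M^{-2}$. Its kernel is the range of $\iota=1\otimes\iota_1\otimes\dots\otimes\iota_m$.

For $h=(q,j,\sigma,c)$ we have $\langle t,h|\,\iota_q=-\sigma n_q^{-1/2}\langle j|$. So the test of a relation $B$ satisfies
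$$\|A'\iota f\|^2=\|Bf\|^2/n_q .$$
The compression of the tests to the kernel therefore has least eigenvalue between $e_0/M$ and $e_0$. Lemma 4, with $a=M^{-2}$ and $b=3M$, gives
$$e_0/(11M^4)\le e''\le e_0 .\tag{5}$$
Combining (2), (4) and (5), and using $K\le M$, proves the proposition. ∎

### 4.5. Amplification and the proof of Theorem 1

**Lemma 9.** *From a sextuple for $U(n)$ with $|\epsilon|=k_0\ge1$ and an integer $r\ge1$, one can construct a sextuple for $U(nr)$ with $rk_0\le k\le3nk_0r^2$ whose $6j$ symbol has norm $\|6j\|^r$.*

*Proof.* Concatenate $r$ copies of each diagram, each padded to $n$ rows. In the $i$-th copy, add $(r-i)k_0$ to every entry of $\alpha$, $\beta$ and $\delta$. Add twice this amount to $\gamma$ and $\phi$, and three times this amount to $\epsilon$. The results are Young diagrams that satisfy the size conditions block by block.

Let $\Gamma$ be equal to $r-i$ on the $i$-th block, so that $L_\Gamma=U(n)^r$. The new labels satisfy $\langle\epsilon,\Gamma\rangle=\langle\alpha+\beta+\delta,\Gamma\rangle$. By (F1), every vector of weight $\epsilon$ therefore lies in the tensor product of the $\mathfrak n_\Gamma$-invariants of the three factors.

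On this subspace, again by (F1), the highest weight condition and both isotypic projections are those of $L_\Gamma$. Up to a character, the subspace is the $r$-fold outer tensor power of the original triple product. So the new $6j$ symbol is the $r$-th tensor power of the old one. ∎

*Proof of Theorem 1.* Membership in QMA was shown in Section 4.1. For hardness, take an input of length $N$ for any promise problem in QMA. Lemma 7 and Proposition 8 produce a contraction system of size $M=\mathrm{poly}(N)$. Put
$$\Delta=2^{-17}M^{-14},\qquad r=\max\{\Delta^{-2},N\},\qquad\eta=\frac1{2r^2}.$$

On a yes-instance, $e\le4M2^{-N}$. This is at most $\eta$ for all large $N$. On a no-instance, $e/(2M^4)\ge2\Delta$. So Proposition 6 gives a sextuple with
$$\|6j\|\ge1-r^{-2}\qquad\text{or}\qquad\|6j\|\le1-\Delta,$$
respectively. Lemma 9 turns this into a sextuple with
$$\|6j\|\ge1-1/r\qquad\text{or}\qquad\|6j\|\le e^{-r\Delta}\le e^{-\sqrt r}.$$

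Both $M$ and $1/\eta$ are at most $2r^2$. So the final number of boxes satisfies $r\le k\le r^{C}$ for an absolute constant $C$. Take $c=1/(2C)$. Then $k^c\le\sqrt r$, which gives the two thresholds of the theorem, and $k^c\ge3$ for large $N$. The finitely many short inputs are handled by a table. Every step runs in time polynomial in $N$. ∎

## Appendix A. Recoupling coefficients of the symmetric group

Let $W_\lambda$ denote the irreducible representations of the symmetric groups. The recoupling coefficients of $S_N$ are defined like the $6j$ symbols, using the diagonal action on $W_\alpha\otimes W_\beta\otimes W_\delta$ for diagrams with $N$ boxes [6]. That they contain the unitary $6j$ symbols is due to Christandl, Şahinoğlu and Walter [6]. We include a proof in the form that we need.

For a diagram $\lambda$ with $l\le k$ boxes and $N=2k$, put $\lambda[N]=(N-l,\lambda)$.

**Lemma 10.** *The recoupling coefficient of $S_N$ with labels $\alpha[N],\dots,\phi[N]$ has the same operator norm as the $6j$ symbol with labels $\alpha,\dots,\phi$.*

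*Proof.* Call the number of boxes below the first row the *depth* of a diagram. The $S_N$-module $(\mathbb C^N)^{\otimes l}$ is a direct sum of permutation modules on injective tuples of length at most $l$. By Pieri's rule, all its constituents have depth at most $l$. The part $T_l$ of depth exactly $l$ is
$$T_l\cong\bigoplus_{|\lambda|=l}W_{\lambda[N]}\otimes W_\lambda$$
as a representation of $S_N\times S_l$.

Tensoring with $\mathbb C^N$ raises the depth by at most one. Hence $T_k\subset T_l\otimes(\mathbb C^N)^{\otimes(k-l)}$ for any choice of $l$ of the factors. On $T_k$, the $S_N$-isotypic projection for $\lambda[N]$ on these factors therefore equals the $S_l$-isotypic projection for $\lambda$.

Now form the product of the six projections of Section 4.1 on $(\mathbb C^N)^{\otimes k}$, using $S_N$ and the labels $\alpha[N],\dots,\phi[N]$. Its norm is that of the recoupling coefficient. By the previous paragraph, it equals an element of $\mathbb C[S_k]$ acting on copies of $W_\epsilon$. This is the same element that has norm $\|6j\|$ in Section 4.1. ∎

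*Proof of Corollary 3.* Hardness follows from Theorem 1 and Lemma 10, with $c/2$ in place of $c$. For membership, run the verifier of Section 4.1 on $\mathbb C[S_N]^{\otimes3}$, applying generalized phase estimation to the diagonal actions of $S_N$. ∎
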